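\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem0}{Remark}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Stability and volume minimization of the Gauss images]
{Hamiltonian stability and volume minimization of the Gauss images of isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first eigenvalue, the Hamiltonian index and the null space of the second variation for the Gauss image of every isoparametric hypersurface in a sphere, with no assumption of homogeneity. Apart from one example associated with $E_6$, the Gauss image is Hamiltonian stable if and only if the two multiplicities differ by at most $2$, and it is a local minimum of the volume under Hamiltonian deformations if and only if they differ by at most $1$. For all but finitely many families of OT-FKM type we obtain the whole spectrum. We also show that no non-homogeneous Gauss image minimizes the volume in its Hamiltonian isotopy class. The same deformations give counterexamples to Oh's conjecture on Einstein real forms.
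\end{abstract}

\maketitle

\section*{Introduction}

Oh (\cite{Oh90}) proposed to study the volume of Lagrangian submanifolds of a K\"ahler manifold under Hamiltonian deformations. For a compact minimal Lagrangian submanifold there are three questions: whether the second variation is nonnegative, whether the volume is a local minimum, and whether it is a global minimum. In an Einstein-K\"ahler manifold the first property, \emph{Hamiltonian stability}, holds exactly when the first positive eigenvalue $\lambda_1$ of the Laplacian is at least the Einstein constant.

Isoparametric hypersurfaces supply many submanifolds for which these questions can be asked. Let $N^n\subset S^{n+1}(1)$ be a compact connected isoparametric hypersurface with $g$ distinct principal curvatures. By M\"unzner (\cite{Mu}), $g\in\{1,2,3,4,6\}$, and the multiplicities alternate between two numbers $m_1\le m_2$, which are equal for odd $g$. Thus $n=g(m_1+m_2)/2$. The image $L\cong N/\Z_g$ of the Gauss map is an embedded minimal Lagrangian submanifold of the complex hyperquadric $Q_n(\C)$ (\cite{Pa}, \cite{MO09}).

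The problem of deciding the Hamiltonian stability of $L$ was posed by Ma and Ohnita in \cite{MO09}. They solved it for homogeneous $N$, that is, for principal orbits of the isotropy representations of symmetric pairs of rank $2$ (\cite{MO09}, \cite{MO12}). In that case $L$ is unstable exactly when $m_2-m_1\ge3$, with one exception. The exception is \emph{type} EIII, given by $(E_6,U(1)\cdot Spin(10))$, which has $(m_1,m_2)=(6,9)$ and is strictly Hamiltonian stable. Their method needs a transitive group, so it does not reach the infinitely many non-homogeneous families of Ozeki-Takeuchi (\cite{OT}) and Ferus-Karcher-M\"unzner (\cite{FKM}). For these families Hamiltonian non-displaceability has been studied (\cite{IMMO}), and so has the first eigenvalue for the different metric induced from the sphere (\cite{TY}). We know of no earlier determination of their Hamiltonian stability.

Our main result solves the problem in general. Let $i(L)$, $n(L)$ and $n_{hk}(L)$ be the Hamiltonian index, the nullity and the holomorphic Killing nullity (see Section \ref{S1}). Let $d_j$ be the dimension of the space of spherical harmonics of degree $j$ on $S^{m_1}$.

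\begin{thmA}
Let $N^n\subset S^{n+1}(1)$ be any compact connected isoparametric hypersurface which is not of type $\mathrm{EIII}$. Then its Gauss image satisfies
\begin{gather*}
\lambda_1(L)=\min\{n,\ g(m_1+1)\},\\
i(L)=\sum_{j(j+m_1-1)<m_1+m_2}d_j,\qquad
n(L)-n_{hk}(L)=\sum_{j(j+m_1-1)=m_1+m_2}d_j,
\end{gather*}
where $j$ runs over the positive even integers. In particular, $L$ is Hamiltonian stable if and only if $m_2-m_1\le2$, and strictly Hamiltonian stable if and only if $m_2-m_1\le1$.
\end{thmA}

It follows that exactly four non-homogeneous families have stable Gauss images: one with multiplicities $(3,4)$ and three with $(7,8)$. The non-homogeneous family with multiplicities $(6,9)$ has $\lambda_1=28<30$ and index $27$. Comparison with type EIII shows that the principal curvatures do not determine the stability.

For $g=4$ the unstable directions are functions pulled back from $\R P^{m_1}$, and in the homogeneous cases they already appear in \cite{MO12}. The main work is to exclude all other small eigenvalues. We express the Laplacian by Casimir operators, as Ma and Ohnita do, but we use a group $SO(m+2)$ acting on polynomials in place of a transitive group of isometries. This also gives the whole spectrum for all but finitely many families of OT-FKM type (Theorem \ref{Tspec}).

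When $m_2-m_1=2$ the second variation does not decide local minimality. We compute a fourth variation and obtain the complete answer to the second question.

\begin{thmB}
The Gauss image of a compact connected isoparametric hypersurface $N$ is locally Hamiltonian volume minimizing if and only if $m_2-m_1\le1$ or $N$ is of type $\mathrm{EIII}$.
\end{thmB}

As to the third question, $L$ is known to be a global minimum for $g=1$ (Iriyeh-Sakai-Tasaki \cite{IST}) and for $g=2$, $m_1=m_2=1$ (Iriyeh-Ono-Sakai \cite{IOS}). We show that this rarely happens.

\begin{thmC}
Let $g=2$ or $4$. Then $L$ is not Hamiltonian volume minimizing, except possibly when $N$ is homogeneous and
\begin{align*}
g=2,&\quad (m_1,m_2)=(1,1),\ (1,2),\ (2,2),\quad\text{or}\\
g=4,&\quad (m_1,m_2)=(1,1),\ (1,2),\ (2,2),\ (3,4),\ (4,5).
\end{align*}
\end{thmC}

Oh conjectured that the fixed point set of an anti-holomorphic involutive isometry of an Einstein-K\"ahler manifold is Hamiltonian volume minimizing if it is a compact Einstein manifold of positive Ricci curvature (\cite{Oh90}; we follow the statement in \cite{IOS}). By Theorem C, the real forms $(S^m\times S^m)/\Z_2\subset Q_{2m}(\C)$, $m\ge3$, are counterexamples. For the analogous problem on the Hamiltonian minimal product tori in $\C^n$, negative results were known (see \cite{IO}). We do not decide global minimality for the remaining thirteen homogeneous families, namely seven in the above list and six with $g=3,6$.

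Section \ref{S1} fixes the variational notions. In Section \ref{S2} we fiber the Gauss images of OT-FKM type over real projective spaces. Section \ref{S3} computes their spectra, and Section \ref{S4} proves Theorem A. In Section \ref{S5} we construct Hamiltonian deformations with explicit volume. They are used in Sections \ref{S6} and \ref{S7} to prove Theorems B and C.

\section{Hamiltonian stability and volume minimization}\label{S1}

We regard $Q_n(\C)$ as the manifold of oriented planes $x\wedge\nu$, where $x,\nu\in\R^{n+2}$ are orthonormal. Its standard metric
\begin{equation}\label{metric}
|dx|^2+|d\nu|^2-2\ip{dx}{\nu}^2
\end{equation}
has Einstein constant $n$, and its K\"ahler form is a constant multiple of $d\ip{dx}{\nu}$. All Laplacians are taken nonnegative.

An isotopy of compact Lagrangian submanifolds is a \emph{Hamiltonian deformation} if its variational $1$-forms are exact. It is then induced by a Hamiltonian isotopy of $Q_n(\C)$. If $L$ is minimal, the second variation of the volume in the direction $df$ is (\cite{Oh90})
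\begin{equation}\label{second}
\int_L\bigl((\Delta_Lf)^2-n|df|^2\bigr)\,dv .
\end{equation}
Hence the index $i(L)$ is the number of eigenvalues of $\Delta_L$ in $(0,n)$, counted with multiplicity, and the nullity $n(L)$ is the multiplicity of $n$.

Let $L$ be the Gauss image of an isoparametric hypersurface. The potentials of the holomorphic Killing vector fields form the space
\[
\mathcal K=\{f_B|_L\mid B\in\mathfrak o(n+2)\},\qquad f_B(x\wedge\nu)=\ip{Bx}{\nu}.
\]
They satisfy $\Delta_Lf_B=nf_B$ (\cite[Section 2]{MO12}). We put $n_{hk}(L)=\dim\mathcal K$. Then $L$ is \emph{Hamiltonian stable} if $i(L)=0$, \emph{Hamiltonian rigid} if $n(L)=n_{hk}(L)$, and \emph{strictly Hamiltonian stable} if both hold.

Fix a Weinstein neighborhood of $L$. For a small function $f$ of mean zero, let $L_f$ be the graph of $df$.

\begin{defn}
$L$ is \emph{locally Hamiltonian volume minimizing} if $\Vol(L_f)\ge\Vol(L)$ for all $f$ in some $C^\infty$-neighborhood of $0$. It is \emph{Hamiltonian volume minimizing} if $\Vol(\phi(L))\ge\Vol(L)$ for all Hamiltonian diffeomorphisms $\phi$ of $Q_n(\C)$.
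\end{defn}

The following fact is noted in \cite[Section 1]{MO12}.

\begin{lem}\label{Lloc}
If $L$ is strictly Hamiltonian stable, then it is locally Hamiltonian volume minimizing.
\end{lem}

\begin{proof}
The volume element of $L_f$ is a smooth function of $df$ and $\nabla df$. So $\Vol(L_f)-\Vol(L)$ is one half of \eqref{second} up to an error $O(\|f\|_{C^2}\|f\|_{H^2}^2)$. On functions orthogonal to $\R\oplus\mathcal K$, the form \eqref{second} dominates a positive multiple of $\|f\|^2_{H^2}$. This proves the inequality for small $f\perp\mathcal K$.

Let $\mathcal V\subset\mathfrak o(n+2)$ be a complement to the kernel of $B\mapsto f_B|_L$. For small $f$ and small $B\in\mathcal V$ we have $\exp(B)L_f=L_{f'}$ for a unique $f'$ of mean zero, since the rotations are Hamiltonian. Let $\Psi_f(B)$ be the $\mathcal K$-component of $f'$. Then $\Psi_0(0)=0$, the differential of $\Psi_0$ at $0$ is an isomorphism, and $\Psi_f\to\Psi_0$ in $C^1$ as $f\to0$. So $\Psi_f$ has a zero which tends to $0$ with $f$. Since rotations preserve the volume, we are reduced to the case $f\perp\mathcal K$.
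\end{proof}

\section{Gauss maps of isoparametric hypersurfaces of OT-FKM type}\label{S2}

\subsection{Clifford systems}
We recall some facts from \cite[Sections 3--6]{FKM}. Let $P_0,\dots,P_m$ be symmetric endomorphisms of $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. They exist exactly when $l$ is a multiple of $\delta(m)$, where $\delta(m)=1,2,4,4,8,8,8,8$ for $m=1,\dots,8$ and $\delta(m+8)=16\delta(m)$. Assume that $m':=l-m-1\ge1$, and set
\[
q_i(x)=\ip{P_ix}{x},\qquad q=(q_0,\dots,q_m),\qquad P_v=\sum v_iP_i\quad(v\in\R^{m+1}).
\]
For $p\in S^m$ let $r_p$ be the reflection in $p^\perp$. We write $r_i=r_{e_i}$ for the standard basis $e_0,\dots,e_m$. Then
\begin{equation}\label{refl}
P_pP_vP_p=-P_{r_pv},\qquad q(P_px)=-r_p\,q(x).
\end{equation}

The set $M=\{x\in S^{2l-1}\mid q(x)=0\}$ is a minimal submanifold of dimension $m+2m'$ with orthonormal normal frame $P_0x,\dots,P_mx$. For $p\in S^m$, the quadratic form $\ip{P_pX}{X}$ on $T_xM$ has eigenvalues $0,1,-1$ with multiplicities $m,m',m'$. The tubes
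\[
N=\{\cos t\,x+\sin t\,P_px\mid x\in M,\ p\in S^m\}\qquad(0<t<\pi/4)
\]
form the isoparametric family of \emph{OT-FKM type} $(m,m')$. It has $g=4$, $\{m_1,m_2\}=\{m,m'\}$ and $n=2(m+m')$.

The inequality $m'<m$ holds only for the types $(2,1)$, $(5,2)$, $(6,1)$, $(9,6)$, two families of type $(4,3)$ and two of type $(8,7)$. The first three are congruent to the families of types $(1,2)$, $(2,5)$, $(1,6)$. The family $(9,6)$ is the homogeneous one of type EIII. One family of type $(4,3)$ is homogeneous, and the other is congruent to that of type $(3,4)$. Therefore
\begin{equation}\label{normal}
\text{except for type EIII, we may assume that } m'\ge m-1 .
\end{equation}

\subsection{The classification and the known cases}\label{known}
We use the following two results.
\begin{enumerate}
\item[(a)] If $g=4$, then $N$ is of OT-FKM type, or it is homogeneous with multiplicities $(2,2)$ or $(4,5)$ (\cite{St}, \cite{CCJ}, \cite{Im}, \cite{Chi}). If $g\ne4$, then $N$ is homogeneous. This is due to Cartan for $g\le3$, and to \cite{Ab}, \cite{DN}, \cite{Mi} for $g=6$, where also $m_1=m_2$; see \cite{QT} for a recent proof when $(g,m_1)=(6,2)$.
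\item[(b)] If $N$ is homogeneous with $g=1,3,6$, or with $g=4$ and multiplicities $(2,2)$, $(4,5)$ or $(6,9)$, then $L$ is strictly Hamiltonian stable (\cite{MO09}, \cite{MO12}).
\end{enumerate}

\subsection{A fibration on the Gauss image}
In the OT-FKM case the Gauss map is
\[
M\times S^m\ni(x,p)\longmapsto x\wedge P_px\in L .
\]
Its deck transformation group $\Z_4$ is generated by $\tau(x,p)=(P_px,-p)$, and $\tau^2(x,p)=(-x,p)$. By \eqref{metric}, a tangent vector $(X,v)$ has square length
\begin{equation}\label{gauss}
|X|^2+|P_pX+P_vx|^2=2\bigl|X+\tfrac12P_pP_vx\bigr|^2+\tfrac12|v|^2 .
\end{equation}
In particular, the volume element is a constant multiple of the product volume element.

Put $\bar M=M/\{\pm1\}$ and $G=O(m+1)$, and let $O(m)\subset G$ be the stabilizer of $e_0$. The operators $P_u$, $u\in S^m$, define a representation of $Pin(m+1)$ which preserves $M$. So $G$ acts isometrically on $\bar M$, with $r_u$ acting as $P_u$. We let $G$ act diagonally on $\bar M\times S^m$. By \eqref{refl}, $r_u$ sends the pair $(x,\nu)=(x,P_px)$ to $(P_ux,-P_u\nu)$, so this action preserves \eqref{gauss}. On $\bar M\times S^m$ we have $\tau(x,p)=r_p\cdot(x,p)$, and hence $\tau$ commutes with $G$. Thus $L\to\R P^m$ is a $G$-equivariant fibration with fiber $\bar M$.

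To a function $f$ on $L$ we associate the map $\Phi:G\to C^\infty(\bar M)$ given by $\Phi(\sigma)(x)=f(\sigma x,\sigma e_0)$. The maps which arise are exactly those with
\begin{equation}\label{equiv}
\Phi(\sigma\rho)=\rho^{-1}\cdot\Phi(\sigma)\quad(\rho\in O(m)),\qquad \Phi(\sigma r_0)=\Phi(\sigma).
\end{equation}
The second condition expresses the $\tau$-invariance. Let $X_i\in\mathfrak o(m+1)$, $1\le i\le m$, generate the unit speed rotation from $e_0$ towards $e_i$. We view $X_i$ as a left-invariant vector field on $G$.

\begin{lem}\label{Lsplit}
Under this correspondence,
$\Delta_L=\frac12\Delta_M-2\sum_{i=1}^mX_i^2$.
\end{lem}

\begin{proof}
The rotation $\exp(tX_i)$ is $r_ur_0$ with $u=\cos\frac t2\,e_0+\sin\frac t2\,e_i$. So it acts on $\bar M$ as $\cos\frac t2+\sin\frac t2\,P_iP_0$, and its velocity at $(x,e_0)$ is $(\frac12P_iP_0x,e_i)$. By \eqref{gauss}, these $m$ vectors are orthogonal to the fiber and to each other, and have square length $\frac12$. The fiber carries twice the metric of $\bar M$. Since $G$ acts isometrically,
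\[
|df|^2(\sigma x,\sigma e_0)=\Bigl(\tfrac12|d^M\Phi(\sigma)|^2+2\sum_i|X_i\Phi(\sigma)|^2\Bigr)(x).
\]
The product measure of $G\times\bar M$ projects to a constant multiple of the measure of $L$, and the operator in the statement preserves \eqref{equiv}. Integration by parts gives the lemma.
\end{proof}

This is an instance of the splitting into vertical and horizontal Laplacians in \cite{BB}.

\section{The method of eigenvalue computations}\label{S3}

In this section and the next, functions are complex valued. Let $\mathcal C_d=-\sum_{i<j}E_{ij}^2$ be the Casimir operator of $\mathfrak o(d)$, where the $E_{ij}$ generate the unit speed coordinate rotations. Its value on an irreducible module $\gamma$ of $O(d)$ or $SO(d)$ is denoted by $c(\gamma)$. Multiplicities of irreducible modules are written $[\,\cdot:\cdot\,]$.

\subsection{The Laplace operator of the focal submanifold}
We let the Laplacian act on restrictions of polynomials, an idea used in isoparametric geometry by Solomon (\cite{So}). Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $2k$ on $\R^{2l}$, and let $\mathcal F_k=\mathcal P_k|_M$. These spaces increase with $k$, and their union is dense in $L^2(\bar M)$ by the Stone-Weierstrass theorem. Let $\mathcal R_k$ be the orthogonal complement of $\mathcal F_{k-1}$ in $\mathcal F_k$, where $\mathcal F_{-1}=0$. Restriction followed by orthogonal projection is a surjective $G$-map $\pi_k:\mathcal P_k\to\mathcal R_k$. Define operators on $\mathcal P_k$ by
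\[
(Y_if)(x)=df_x(P_ix),\qquad T=\sum_{i=0}^mY_i^2 .
\]

\begin{lem}\label{Lfocal}
$\Delta_M$ preserves $\mathcal R_k$, and
$\Delta_M\circ\pi_k=\pi_k\circ\bigl(4k(k+m'-1)+T\bigr)$.
\end{lem}

\begin{proof}
Let $f\in\mathcal P_k$ have Euclidean Hessian $f''$. Since $M$ is minimal in the unit sphere, on $M$ we have
\[
\Delta_Mf=-\mathrm{tr}f''+f''(x,x)+\sum_{i=0}^mf''(P_ix,P_ix)+2k(m+2m')f .
\]
Here $f''(x,x)=2k(2k-1)f$ and $f''(P_ix,P_ix)=Y_i^2f-2kf$. Thus
\[
\Delta_Mf=4k(k+m'-1)f+Tf-\mathrm{tr}f'',\qquad \mathrm{tr}f''\in\mathcal P_{k-1}.
\]
So the symmetric operator $\Delta_M$ preserves every $\mathcal F_k$, hence every $\mathcal R_k$, and the formula follows.
\end{proof}

\subsection{Description of $T$ by Casimir operators}
The operators $\sqrt{-1}P_i$ anticommute and have square $-I$. Hence $e_ie_{m+1}\mapsto\sqrt{-1}P_i$ defines a representation on $\C^{2l}$ of the even Clifford algebra of $\R^{m+2}$, and so of $Spin(m+2)$. On $\mathcal P_k$ it induces a representation of $SO(m+2)$, in which $E_{i,m+1}$ acts as $\pm\frac{\sqrt{-1}}2Y_i$. Therefore
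\begin{equation}\label{cas}
T=4(\mathcal C_{m+2}-\mathcal C_{m+1}).
\end{equation}
The $Y_i$ are Hermitian for an invariant inner product, so the eigenvalues of $T$ are nonnegative.

Embed $G$ in $SO(m+2)$ by $\sigma\mapsto\mathrm{diag}(\sigma,\det\sigma)$. The image of $r_p$ is covered by $pe_{m+1}$, which acts on $\mathcal P_k$ by $f\mapsto(-1)^kf\circ P_p$. So the geometric action of $G$ on $\mathcal P_k$ is the restriction of the $SO(m+2)$-action, tensored with $\det^k$.

\subsection{Description of $\mathcal R_k$}
Put $q_*(x)=\ip xx$. Since $Y_iq_*=2q_i$ and $Y_iq_j=2\delta_{ij}q_*$, the quadrics $q_0,\dots,q_m,\sqrt{-1}q_*$ span a copy of the standard module of $SO(m+2)$. Hence the part $R_k$ of degree $2k$ in $\C[x]/(q_*,q_0,\dots,q_m)$ is an $SO(m+2)$-module. The map $\pi_k$ factors through $R_k$.

The next lemma is needed only for the multiplicities in Theorem \ref{Tspec}, and not for Theorem A. The use of Serre's criterion for such systems of quadrics follows \cite{CCJ}.

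\begin{lem}\label{Lci}
If $m'\ge m$, then $q_*,q_0,\dots,q_m$ is a regular sequence, and $R_k\to\mathcal R_k$ is an isomorphism.
\end{lem}

\begin{proof}
The hypothesis says that $l\ge2m+1$. Extend $\ip{\ }{\ }$ bilinearly, and put $Z=q^{-1}(0)\subset\C^{2l}$ and $Z'=Z\cap q_*^{-1}(0)$. If the differentials of the $m+2$ quadrics are dependent at $x\ne0$, then $x\in K:=\ker(c+P_\zeta)$ for some $[c:\zeta]\in\C P^{m+1}$. This point must lie on the $m$-dimensional quadric $c^2=\sum\zeta_i^2$.

For each point of that quadric, $\dim K=l$ and $K\not\subset Z$. Indeed, if $c\ne0$, then $K$ is an eigenspace of the symmetric traceless involution $P_\zeta/c$. So $K$ is nondegenerate, and $\ip{P_\zeta x}{x}=-c\,q_*(x)$ does not vanish identically on it. If $c=0$, we may take $\zeta=p+\sqrt{-1}p'$ with $p,p'$ real and orthonormal. Then $K$ consists of the vectors $x=y-\sqrt{-1}P_pP_{p'}y$, $y\in\R^{2l}$, and $\mathrm{Re}\ip{P_px}{x}=2\ip{P_py}{y}$.

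Thus the locus in $Z'$ where the differentials are dependent has dimension at most $m+l-1\le2l-m-2$. So $Z'$ has codimension $m+2$, and the sequence is regular. Taking $c=0$, we see that the locus in $Z$ where $dq$ is not surjective has dimension at most $m+l-2\le\dim Z-2$. By Serre's criterion the complete intersection $\C[x]/(q_0,\dots,q_m)$ is normal. As $Z$ is a cone, it is connected, so this ring is a domain.

The real cone over $M$ has real dimension $\dim_\C Z$, and is therefore Zariski dense in $Z$. Hence a homogeneous polynomial vanishing on $M$ belongs to $(q_0,\dots,q_m)$. If $\pi_kf=0$, then $f-q_*f_1$ vanishes on $M$ for some $f_1\in\mathcal P_{k-1}$. So $f$ is zero in $R_k$.
\end{proof}

For $m'\ge m$ the Koszul complex now gives the characters of all $R_k$. If $\tilde\sigma\in Spin(m+2)$ covers $\sigma$, then
\begin{equation}\label{char}
\sum_{k\ge0}t^{2k}\,\mathrm{tr}(\sigma|R_k)=\text{the even part in $t$ of }\
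\frac{\det(1-t^2\sigma\,|\,\C^{m+2})}{\det(1-t\tilde\sigma\,|\,(\C^{2l})^*)} .
\end{equation}

\subsection{The spectrum of the Gauss image}
Let $\mathcal H_k$ be the space of square integrable maps \eqref{equiv} with values in $\mathcal R_k$. Then $L^2(L)=\bigoplus_k\mathcal H_k$. Decompose each eigenspace of $\Delta_M$ in $\mathcal R_k$ into irreducible $O(m)$-modules, and let $\mu$ be one of them. For an irreducible $G$-module $\gamma$, let $\gamma^+$ be the subspace fixed by $r_0$. By the Peter-Weyl theorem, the space of $\mu$-valued maps \eqref{equiv} is densely spanned by the maps
\begin{equation}\label{PW}
\Phi(\sigma)=\varphi(\sigma^{-1}w),\qquad w\in\gamma,\quad\varphi\in\mathrm{Hom}_{O(m)}(\gamma^+,\mu),
\end{equation}
where $\varphi$ is extended by zero on $(\gamma^+)^\perp$. On such a map the nonnegative operator $-\sum X_i^2=\mathcal C_{m+1}-\mathcal C_m$ acts by $c(\gamma)-c(\mu)$. Combining this with \eqref{cas} and Lemmas \ref{Lsplit}, \ref{Lfocal} and \ref{Lci}, we arrive at the following result.

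\begin{thm}\label{Tspec}
Let $L$ be the Gauss image of a hypersurface of OT-FKM type $(m,m')$. Every eigenvalue of $\Delta_L$ is an even integer of the form
\[
2\{k(k+m'-1)+c(\alpha)-c(\beta)+c(\gamma)-c(\mu)\}.
\]
Here $k\ge0$, and $\alpha,\beta,\gamma,\mu$ are irreducible modules of $SO(m+2)$, $O(m+1)$, $O(m+1)$, $O(m)$, respectively. If $m'\ge m$, the datum $(k,\alpha,\beta,\gamma,\mu)$ contributes exactly
\[
[R_k:\alpha]\,[{\det}^k\otimes\alpha:\beta]\,[\beta:\mu]\,[\gamma^+:\mu]\,\dim\gamma
\]
to the multiplicity, and $R_k$ is determined by \eqref{char}. If $m'<m$, it contributes at most this number.
\end{thm}

\section{The eigenvalues not exceeding $n$}\label{S4}

\subsection{Branching law of $(O(m+1),O(1)\times O(m))$}
We use the following classical facts (see \cite{Pr}). The irreducible $O(d)$-modules correspond to the partitions $\gamma$ whose first two columns have total length at most $d$. The partition $(1^t)$ gives $\wedge^t\C^d$, the element $-I$ acts by $(-1)^{|\gamma|}$, and $c(\gamma)=\sum_i\gamma_i(\gamma_i+d-2i)$. The restriction of $\gamma$ to $O(d-1)$ is the sum, without repetition, of the $O(d-1)$-modules $\mu$ with $\gamma_1\ge\mu_1\ge\gamma_2\ge\mu_2\ge\cdots$.

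Since $r_0$ is the product of the elements $-I$ of $O(m+1)$ and of $O(m)$, a constituent $\mu$ lies in $\gamma^+$ exactly when $|\gamma|-|\mu|$ is even.

\begin{lem}\label{Lbranch}
Let $\mu=\wedge^t\C^m$ with $0\le t\le m$. If $[\gamma^+:\mu]\ne0$, then $c(\gamma)-c(\mu)\ge t$. Equality holds exactly for $\gamma=\wedge^t\C^{m+1}$.
\end{lem}

\begin{proof}
The possibilities for $\gamma$ are as follows.
\[
\begin{array}{|l|l|}\hline
\gamma&c(\gamma)-c(\mu)\\\hline
(1^t)&t\\
(j,1^{t-1}),\quad j\ge3\text{ odd},\ t\ge1&t+(j-1)(j+m)\\
(j,1^t),\quad j\ge2\text{ even}&m-t+(j-1)(j+m)\\\hline
\end{array}
\]
The last two values are at least $m+2>t$.
\end{proof}

\subsection{Eigenvalue computation when $m'\ge m-1$}
We examine each $\mathcal H_k$.

Suppose that $k=0$. Then $\mathcal H_0=L^2(\R P^m)$. The eigenfunctions are the spherical harmonics of even degree $j$ on $S^m$, with eigenvalue $2j(j+m-1)$.

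Suppose that $k\ge2$. Since $T$ and $-\sum X_i^2$ are nonnegative, Lemmas \ref{Lsplit} and \ref{Lfocal} show that every eigenvalue on $\mathcal H_k$ is at least
\[
2k(k+m'-1)\ge4(m'+1)\ge2(m+m')+2>n .
\]

Suppose that $k=1$. The operators $\frac12P_iP_j$, $i\neq j$, have eigenvalues $\pm\frac{\sqrt{-1}}2$. So all weights of $SO(m+1)$ on quadratic forms have coordinates in $\{0,\pm1\}$, and only partitions with at most one column occur in $\mathcal P_1$. Hence
\[
\mathcal R_1=\bigoplus_{s=0}^{m+1}\wedge^s\C^{m+1}\otimes U_s ,
\]
where $G$ acts trivially on the spaces $U_s$, some of which may be zero.

Write a quadratic form as $\ip{Ax}{x}$ with $A$ symmetric. Then $Y_i$ acts by $A\mapsto P_iA+AP_i$ and $r_i$ acts by $A\mapsto P_iAP_i$. Thus $T=2\sum_i(1+r_i)$ on $\mathcal P_1$. On $\wedge^s\C^{m+1}$ we have $\sum_ir_i=m+1-2s$. By Lemma \ref{Lfocal},
\[
\tfrac12\Delta_M=2m'+2(m+1-s)=n+2-2s\quad\text{on }\wedge^s\C^{m+1}\otimes U_s .
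\]
As an $O(m)$-module, $\wedge^s\C^{m+1}=\wedge^s\C^m\oplus(e_0\wedge\wedge^{s-1}\C^m)$. By Lemma \ref{Lbranch}, the eigenvalues of $\Delta_L$ coming from the first summand are at least $n+2$, and those coming from the second are at least $n$. So $\Delta_L\ge n$ on $\mathcal H_1$. By the equality case and \eqref{PW}, the eigenspace for $n$ in $\mathcal H_1$ is the $G$-module
\[
\mathcal E=\bigoplus_{s=1}^{m+1}\wedge^{s-1}\C^{m+1}\otimes U_s,
\]
where $w\otimes u$ corresponds to $\Phi(\sigma)=(e_0\wedge\sigma^{-1}w)\otimes u$.

We claim that $\mathcal E=\mathcal K\otimes\C$. For fixed $p$, the quadratic form $f_B(x,p)=\ip{Bx}{P_px}$ changes sign under the isometry $x\mapsto P_px$ of $M$. So it has mean zero and lies in $\mathcal R_1$. Hence $\mathcal K\otimes\C\subset\mathcal E$. It is a $G$-submodule, since $r_u$ sends $f_B$ to $-f_{P_uBP_u}$. The exterior powers are irreducible and mutually inequivalent $G$-modules, so
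\[
\mathcal K\otimes\C=\bigoplus_{s=1}^{m+1}\wedge^{s-1}\C^{m+1}\otimes U'_s\qquad\text{with }U'_s\subset U_s .
\]
The evaluation $f\mapsto f(\cdot,e_0)=\Phi(1)$ maps this space onto $\bigoplus_s(e_0\wedge\wedge^{s-1}\C^m)\otimes U_s'$. The corresponding sum with $U_s$ in place of $U_s'$ is the $(-1)$-eigenspace of $r_0$ in $\mathcal R_1$. Take an element $\ip{Ax}{x}$ of that eigenspace. Replacing $A$ by $\frac12(A-P_0AP_0)$, we may assume that $AP_0=-P_0A$. Then $B=P_0A$ is skew-symmetric and $f_B(x,e_0)=\ip{Ax}{x}$. Hence $U'_s=U_s$ for all $s\ge1$, which proves the claim.

The three cases together give the following.

\begin{thm}\label{Tlow}
Let $N$ be of OT-FKM type $(m,m')$ with $m'\ge m-1$. The sum of the eigenspaces of $\Delta_L$ with eigenvalues in $(0,n]$ is the orthogonal sum of $\mathcal K\otimes\C$ and of the spaces of spherical harmonics on $S^m$ of even degree $j>0$ with $2j(j+m-1)\le n$. The eigenvalues on these spaces are $n$ and $2j(j+m-1)$, respectively.
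\end{thm}

\subsection{Proof of Theorem A}
If $m_2-m_1\le1$, then both sums in Theorem A are empty and $g(m_1+1)>n$. In that case the theorem asserts just strict Hamiltonian stability. By Section \ref{known}, only $g=2$ and the OT-FKM type remain.

For the OT-FKM type, use \eqref{normal} and Theorem \ref{Tlow}. If $m'\ge m$, then $(m_1,m_2)=(m,m')$ and we get the stated formulas. If $m'=m-1$, then no $j$ occurs in Theorem \ref{Tlow}, so $L$ is strictly stable, as required.

For $g=2$, $L=\{p\wedge\eta\mid p\in S^{m_1},\ \eta\in S^{m_2}\}$ is the quotient $(S^{m_1}\times S^{m_2})/\Z_2$ of a product of unit spheres (cf.\ \cite{MO09}). Its eigenvalues are $j(j+m_1-1)+k(k+m_2-1)$ with $j+k$ even. The pair $(j,k)=(1,1)$ gives $\mathcal K$, and all other pairs with $k\ge1$ give eigenvalues larger than $n$. The pairs $(j,0)$ give the stated formulas. \qed

\begin{rem0}
The OT-FKM types with $|m-m'|\le2$ and $m\ge3$ are $(3,4)$, $(4,3)$, $(7,8)$ and $(8,7)$, and the families with $m\le2$ are homogeneous. By \cite[4.3 and Section 5]{FKM}, this leaves the four stable non-homogeneous families named in the Introduction. Moreover, $j(j+m_1-1)=l-1$ with $j$ even forces $l$ to be odd, and so $m=1$. Hence every non-homogeneous Gauss image is Hamiltonian rigid.
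\end{rem0}

\section{A family of Hamiltonian deformations}\label{S5}

We say that $L$ has \emph{parameters} $(m,m')$ if either $g=2$ and $N$ is a product of spheres of dimensions $m$ and $m'$, or $N$ is of OT-FKM type $(m,m')$. In both cases we reduce the volume to one and the same weighted volume, in the manner of Hsiang-Lawson (\cite{HL}).

Let $D=\{(p,\xi)\in S^m\times\R^{m+1}\mid\xi\perp p,\ |\xi|<1\}$, with the symplectic form $d\ip{\xi}{dp}$. Functions and subsets invariant under $(p,\xi)\mapsto(-p,-\xi)$ are called \emph{even}. We write a tangent vector as $dp=v$, $d\xi=w-\ip\xi vp$ with $v,w\perp p$. Put $A_\xi=I-\xi\,{}^t\xi$ and
\[
ds_D^2=\ip{A_\xi v}{v}+\ip{A_\xi^{-1}w}{w},\qquad
\mathcal A(\Lambda)=\int_\Lambda(1-|\xi|^2)^{m'/2}\,dv_\Lambda .
\]
Here $\Lambda\subset D$ is an $m$-dimensional submanifold, and $dv_\Lambda$ is induced by $ds^2_D$. Let $\Lambda_0$ be the zero section.

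We define a fiber bundle $E\to D$ and a map $\iota:E\to Q_n(\C)$. For $g=2$, write $\R^{n+2}=\R^{m+1}\oplus\R^{m'+1}$ and set
\[
E=D\times S^{m'},\qquad\iota(p,\xi,\eta)=p\wedge\bigl(\xi+\sqrt{1-|\xi|^2}\,\eta\bigr).
\]
For the OT-FKM type, set
\[
E=\{(y,p)\in S^{2l-1}\times S^m\mid(p,q(y))\in D\},\qquad\iota(y,p)=y\wedge P_py,
\]
with projection $(y,p)\mapsto(p,q(y))$. Its fibers $M_\xi=\{y\in S^{2l-1}\mid q(y)=\xi\}$ are leaves of Radeschi's Clifford foliation (\cite{Ra}). In both cases put $L(\Lambda)=\iota(E|_\Lambda)$, so that $L(\Lambda_0)=L$.

\begin{lem}\label{Lred}
If $\Lambda\subset D$ is an even Lagrangian submanifold, then $L(\Lambda)$ is a Lagrangian submanifold of $Q_n(\C)$ without self-intersections, and
\[
\frac{\Vol(L(\Lambda))}{\Vol(L)}=\frac{\mathcal A(\Lambda)}{\mathcal A(\Lambda_0)} .
\]
A deformation of $\Lambda$ with even Hamiltonians gives a Hamiltonian deformation of $L(\Lambda)$. Its potentials are the pull-backs of these Hamiltonians, up to a constant factor.
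\end{lem}

\begin{proof}
Suppose that $g=2$. The plane $\iota(p,\xi,\eta)$ meets $\R^{m+1}$ in $\R p$, so it determines $(p,\xi,\eta)$ up to sign. The form $\ip{dx}{\nu}$ pulls back to $\ip\xi{dp}$, and \eqref{metric} pulls back to $ds_D^2+(1-|\xi|^2)|d\eta|^2$. This gives the volume formula.

Suppose that $N$ is of OT-FKM type. The map $\tau(y,p)=(P_py,-p)$ acts freely on $E$ with order $4$ and covers $(p,\xi)\mapsto(-p,-\xi)$. For $z=y+\sqrt{-1}P_py$, \eqref{refl} gives $q(z)=2(\xi+\sqrt{-1}p)$. If $(y',p')$ defines the same oriented plane, then $z'=e^{\sqrt{-1}\theta}z$, and so $p'=\cos2\theta\,p+\sin2\theta\,\xi$. Since $|p'|=1>|\xi|$, we get $\sin2\theta=0$. As $\tau$ multiplies $z$ by $-\sqrt{-1}$, the fibers of $\iota$ are the $\tau$-orbits.

Let $(Y,v)$ be tangent to $E$. Differentiating $\ip{P_py}{y}=0$ gives $\ip{Y}{P_py}=-\frac12\ip\xi v$. So $\ip{dx}\nu$ pulls back to $-\frac12\ip\xi{dp}$. As in \eqref{gauss}, the metric \eqref{metric} pulls back to
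\[
2|Y'|^2+\tfrac12\ip{A_\xi v}{v},\qquad Y'=Y+\tfrac12P_pP_vy\in T_yS^{2l-1}.
\]
The number $\ip{P_uP_pP_vy}{y}$ equals $\ip\xi v$ for $u=p$. It vanishes for $u=v$, since $\xi\perp p$, and for $u\perp p,v$, since $P_uP_pP_v$ is then skew-symmetric. Hence $dq(Y')=d\xi+\ip\xi vp=w$. The spherical gradients $2(P_iy-\xi_iy)$ of the $q_i$ have Gram matrix $4A_\xi$. So the component of $Y'$ normal to $M_\xi$ has square length $\frac14\ip{A_\xi^{-1}w}{w}$. Therefore $\iota$ is an immersion, and $E\to(D,\frac12ds_D^2)$ is a Riemannian submersion whose fibers carry twice the metric of $M_\xi$.

Write $\xi=\sin2t\,u$ with $u\in S^m$ and $0\le t<\pi/4$. The linear map $\cos t+\sin t\,P_u$ sends $M$ onto $M_\xi$, with inverse $(\cos t-\sin t\,P_u)/\cos2t$. It pulls back the metric to $|X|^2+\sin2t\,\ip{P_uX}{X}$, whose eigenvalues are $1$, $1+|\xi|$, $1-|\xi|$ with multiplicities $m,m',m'$. Hence $\Vol(M_\xi)=(1-|\xi|^2)^{m'/2}\Vol(M)$, and the volume formula follows.

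In both cases the pull-back of the K\"ahler form to $E$ is a constant multiple of that of $d\ip\xi{dp}$. Also $\dim E|_\Lambda=n$, and even functions on $\Lambda$ descend to $L(\Lambda)$. The other assertions follow.
\end{proof}

Let $h$ be an even function on $S^m$ with $|\nabla h|<1$, let $H$ be its Hessian, and let $\Lambda_h\subset D$ be the graph of $\xi=\nabla h$. Applying the lemma to $\Lambda_{th}$, $0\le t\le1$, we see that $L(\Lambda_h)$ is Hamiltonian isotopic to $L$. By definition,
\begin{equation}\label{graph}
\mathcal A(\Lambda_h)=\int_{S^m}(1-|\xi|^2)^{m'/2}\sqrt{\det(A_\xi+HA_\xi^{-1}H)}\,dv ,
\end{equation}
where the determinant is taken on $T_pS^m$.

\section{The case $m'=m+2$}\label{S6}

Take $h=\frac t2p_0^2$ with $t$ small, and put $y=p_0^2$, $U=y(1-y)$ and $s=m+3$. Then $|\nabla h|^2=t^2U$. The Hessian has the eigenvalue $t(1-2y)$ in the direction of $\nabla h$, and $-ty$ in the other $m-1$ directions. So the integrand of \eqref{graph} is
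\[
(1-t^2U)^{s/2}\Bigl(1+\frac{t^2(1-2y)^2}{(1-t^2U)^2}\Bigr)^{1/2}(1+t^2y^2)^{(s-4)/2}.
\]
This equals $1+\frac12t^2W_1+\frac18t^4W_2+O(t^6)$, where
\begin{align*}
W_1&=(1-2y)^2+(s-4)y^2-sU=1-(s+4)y+2sy^2,\\
W_2&=W_1^2+8U(1-2y)^2-2(1-2y)^4-2(s-4)y^4-2sU^2\\
&=-1+(16-2s)y+(s^2+10s-72)y^2\\
&\qquad-(4s^2+12s-128)y^3+(4s^2-4s-56)y^4 .
\end{align*}
The mean values of $y,y^2,y^3,y^4$ over $S^m$ are
\[
\frac1{s-2},\quad\frac3{(s-2)s},\quad\frac{15}{(s-2)s(s+2)},\quad\frac{105}{(s-2)s(s+2)(s+4)} .
\]
Hence $W_1$ has mean value $0$, and $W_2$ has mean value
\[
\frac{-12(s^3-6s^2+11s-6)}{(s-2)s(s+2)(s+4)}=-\frac{12(s-1)(s-3)}{s(s+2)(s+4)} .
\]
With Lemma \ref{Lred} this yields the next theorem.

\begin{thm}\label{Tfour}
If $L$ has parameters $(m,m+2)$, then it has a smooth Hamiltonian deformation $L_t$ with
\[
\frac{\Vol(L_t)}{\Vol(L)}=1-\frac{3m(m+2)}{2(m+3)(m+5)(m+7)}\,t^4+O(t^6).
\]
\end{thm}

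\begin{proof}[Proof of Theorem B]
If $m_2-m_1\le1$ or $N$ is of type EIII, then $L$ is strictly stable by Theorem A and Section \ref{known}(b), and Lemma \ref{Lloc} applies. If $m_2-m_1\ge3$ and $N$ is not of type EIII, then $L$ is unstable. If $m_2-m_1=2$, then $L$ has parameters $(m_1,m_1+2)$ by Section \ref{known}(a) and \eqref{normal}. By Theorem \ref{Tfour} it is not a local minimum.
\end{proof}

\section{The case $2m'\ge m+3$}\label{S7}

Put $b=\lfloor m/2\rfloor$ and $a=m-1-b$. The assumption $2m'\ge m+3$ means that
\begin{equation}\label{ab}
m'\ge b+2\ge a+2,
\end{equation}
and both inequalities are equalities exactly when $2m'=m+3$. Split $\R^{m+1}=\R^{a+1}\oplus\R^{b+1}$. We shall deform $\Lambda_0$ towards the union of the two disjoint conormal disc bundles
\begin{align*}
\Lambda'&=\{(p,\xi)\in D\mid p\in S^a,\ \xi\in\R^{b+1}\},\\
\Lambda''&=\{(p,\xi)\in D\mid p\in S^b,\ \xi\in\R^{a+1}\}.
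\end{align*}

\subsection{Volume computation}
Write $p=(\cos\theta\,u_1,\sin\theta\,u_2)$ with $u_1\in S^a$, $u_2\in S^b$ and $0\le\theta\le\pi/2$. Let $h=h(\theta)$ with $h'=\sin\psi$, $0\le\psi<\pi/2$. Its Hessian has the eigenvalues $\psi'\cos\psi$, $-\sin\psi\tan\theta$ and $\sin\psi\cot\theta$, with multiplicities $1,a,b$. Put $C=\Vol(S^a)\Vol(S^b)$, where $\Vol(S^0)=2$. Then \eqref{graph} becomes
\begin{multline}\label{onevar}
\mathcal A(\Lambda_h)=C\int_0^{\pi/2}\cos^{m'}\psi\,(1-\cos^2\psi\sin^2\theta)^{a/2}\\
\times(1-\cos^2\psi\cos^2\theta)^{b/2}\sqrt{\cos^2\psi+\psi'^2}\,d\theta .
\end{multline}

For small $\varepsilon>0$ choose a smooth function $\psi_\varepsilon:[0,\pi/2]\to[0,\pi/2)$ which is symmetric about $\pi/4$, nondecreasing on $[0,\pi/4]$, and equal to $\theta/\varepsilon$ for $\theta\le\varepsilon(\pi/2-\varepsilon)$. Near $\theta=0$ the corresponding $h_\varepsilon$ is $-\varepsilon\cos(\theta/\varepsilon)$ plus a constant, and similarly near $\theta=\pi/2$. So $h_\varepsilon$ is a smooth even function on $S^m$ with $|\nabla h_\varepsilon|<1$. As $\varepsilon\to0$, the graph $\Lambda_{h_\varepsilon}$ converges smoothly to $\Lambda'\cup\Lambda''$ on compact subsets of $D$.

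On the interval where $\psi_\varepsilon\ge\pi/2-\varepsilon$, the integrand of \eqref{onevar} is at most $\varepsilon+|\psi_\varepsilon'|$, so this interval contributes $O(\varepsilon)$. On the two other intervals we use $\psi$ as the variable of integration. With $I(i,j)=I(j,i)=\int_0^{\pi/2}\cos^i\theta\sin^j\theta\,d\theta$ we get
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\frac{\mathcal A(\Lambda_{h_\varepsilon})}{\mathcal A(\Lambda_0)}=\frac{I(m',a)+I(m',b)}{I(a,b)} .
\end{equation}
Since $\cos^2\theta+\sin^2\theta=1$, we have $I(a,b)=I(b+2,a)+I(a+2,b)$. Moreover $I$ is strictly decreasing in each variable. By \eqref{ab}, the limit \eqref{limit} is less than $1$ if $2m'>m+3$, and equal to $1$ if $2m'=m+3$.

\subsection{The case $2m'=m+3$, $m\ge3$}
Here $a=b\ge1$ and $m'\ge3$. We gain a further amount of volume by deforming $\Lambda'$. The functional $\mathcal A$ depends only on $(m,m')$, so we may study it through the construction of Section \ref{S5} for $g=2$. There $L(\Lambda')=L'\setminus\Sigma$, where
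\[
L'=(S^a\times S^{m+m'-a})/\Z_2\subset Q_{m+m'}(\C)
\]
is again a Gauss image, and $\Sigma=(S^a\times S^b)/\Z_2$ has codimension $m'+1\ge4$ in $L'$.

A spherical harmonic $f\ne0$ of degree $2$ on $S^a$ has eigenvalue $2a+2=m+1<m+m'$ on $L'$. So the second variation \eqref{second} of $L'$ is negative on $f$. Let $\rho=\arccos|\xi|$ be the distance from $\Sigma$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_j=\chi(-j^{-1}\log\rho)$. The first and second derivatives of $\chi_j$ are $O(j^{-1}\rho^{-2})$ and are supported in $e^{-2j}\le\rho\le e^{-j}$. Since
\[
j^{-2}\int_{e^{-2j}}^{e^{-j}}\rho^{m'-4}\,d\rho\le j^{-1},
\]
we have $\chi_jf\to f$ in $H^2(L')$. Fix $j$ so large that the second variation is negative on $\chi_jf$.

The function $\chi_jf$ comes from an even function of compact support on $\Lambda'$. Extend it to an even function $F$ with compact support in $D\setminus\Lambda''$, and let $\phi_t$ be the Hamiltonian flow of $F$. Since $L'$ is minimal, Lemma \ref{Lred} gives $\mathcal A(\phi_t\Lambda')<\mathcal A(\Lambda')$ for a small $t>0$, which we fix. Near the support of $F$, the graphs $\Lambda_{h_\varepsilon}$ converge smoothly to $\Lambda'$. Therefore
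\[
\mathcal A(\phi_t\Lambda_{h_\varepsilon})-\mathcal A(\Lambda_{h_\varepsilon})\longrightarrow\mathcal A(\phi_t\Lambda')-\mathcal A(\Lambda')<0 .
\]
The limit \eqref{limit} is $1$, so $\mathcal A(\phi_t\Lambda_{h_\varepsilon})<\mathcal A(\Lambda_0)$ for small $\varepsilon$.

Applying Lemma \ref{Lred} to the results of the two subsections, we obtain the following.

\begin{thm}\label{Tglobal}
If $L$ has parameters $(m,m')\ne(1,2)$ with $2m'\ge m+3$, then $L$ is not Hamiltonian volume minimizing.
\end{thm}

\begin{proof}[Proof of Theorem C]
For $g=2$ take $(m,m')=(m_1,m_2)$. Theorem \ref{Tglobal} applies unless this pair is $(1,1)$, $(1,2)$ or $(2,2)$.

Let $g=4$. By Section \ref{known}(a) we may assume that $N$ is of OT-FKM type. Theorem \ref{Tglobal} applies to $(9,6)$, so we may assume that $m'\ge m-1$. It then applies unless $(m,m')$ is $(1,1)$, $(1,2)$, $(2,1)$ or $(4,3)$. The only non-homogeneous family among these is congruent to that of type $(3,4)$, to which the theorem applies.
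\end{proof}

\begin{rem0}
The Gauss image $(S^m\times S^m)/\Z_2\subset Q_{2m}(\C)$ is the fixed point set of the anti-holomorphic involutive isometry $[z':z'']\mapsto[\bar z':-\bar z'']$, where $z',z''\in\C^{m+1}$. It is Einstein with constant $m-1$. So for $m\ge3$ it satisfies the hypotheses of Oh's conjecture but not the conclusion, although it is strictly Hamiltonian stable. For example, when $m=4$ the volume ratio \eqref{limit} is $\frac35+\frac{3\pi}{32}<0.9$.
\end{rem0}

\end{document}
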